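# CLASSICAL SOLUTIONS TO REACTION–DIFFUSION SYSTEMS WITH UNBOUNDED INTENSITIES: NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

We study bounded classical solutions of semilinear parabolic systems whose coefficients are only locally regular. For a class of nonlinear switching interactions with unbounded intensities and recursive payments, a solution is unique if and only if the associated switching diffusion does not explode. We also determine the autonomous interactions for which a bounded solution exists whatever the diffusions are. They are those whose Müller comparison system does not blow up, and a single one-dimensional driftless model attains the Müller bounds for every interaction.

**1. Introduction.** In a market driven by an Itô process and a finite-state process, valuation problems lead to one parabolic equation for each state, coupled through terms of order zero. Becherer and Schweizer (2005, Theorem 2.4), building on Heath and Schweizer (2000), proved that such a system has a unique bounded classical solution. Apart from local regularity and ellipticity, they make three global assumptions. None of the individual diffusions may leave the domain. The interaction must be bounded and Lipschitz for bounded values of the unknown, uniformly in space, which in applications means bounded intensities. Finally, the interaction must obey a one-sided linear bound on the faces of cubes.

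This article extends that theorem to unbounded intensities and replaces the other two assumptions by exact conditions. Theorem 2.6 shows that uniqueness is *equivalent* to nonexplosion of the switching diffusion. The intensities may be arbitrary locally Hölder functions, and all the individual diffusions may explode. If the switching diffusion explodes, every terminal condition with one bounded solution has infinitely many. For existence, the linear bound is replaced by a time-dependent trapping box. Theorem 3.2 shows that for autonomous interactions this condition is *necessary* if the result is to hold for all diffusions.

Several later results are close to ours. Angiuli and Lorenzi (2018) and Addona and Lorenzi (2021) allow unbounded coupling for linear systems on $\mathbb R^d$ and obtain uniqueness from a Lyapunov function; see Remark 2.7. Colaneri and Frey (2021) treat linear equations with more general jumps of bounded intensity. For backward SDEs with jumps, Morlais (2009) and Becherer, Büttner and Kentia (2019) prove uniqueness of bounded solutions through BMO estimates, an idea which we use in Lemma 2.4. The equivalence of uniqueness and nonexplosion for one linear equation goes back to Khasminskii (1960). Nonlinear scalar versions on manifolds and graphs are due to Grillo, Ishige and Muratori (2020), Schmidt and Zimmermann (2024) and Bianchi, Hua, Setti and Wojciechowski (2026). The systems considered here need not satisfy a comparison principle.

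That trapping boxes give a priori bounds is classical; see Müller (1927), Walter (1970) and Chueh, Conley and Smoller (1977). Blow-up induced by diffusion is known for particular interactions; see Pierre and Schmitt (1997) and Quittner and Souplet (2026). We know of no earlier converse that applies to every interaction.

Section 2 proves the existence and uniqueness theorem. Section 3 constructs the model in which the trapping bounds are attained. Section 4 gives applications and shows that the smoothness required of the nonlinearity cannot be lowered from $C^{1,1}$ to any $C^{1,\alpha}$ with $\alpha<1$. A routine local lemma is proved in the Appendix.

**2. Existence and uniqueness of classical solutions.** We first construct solutions for a general interaction. We then specialize to interactions of switching type, estimate the difference of two solutions and derive the uniqueness criterion.

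2.1. *Setting and notation.* Let $m\in\mathbb N$, $T\in(0,\infty)$, and let $D\subseteq\mathbb R^d$ be a domain. On $\mathbb R^m$ we use the maximum norm and the coordinatewise order. A function is *locally Hölder* if it is Hölder-continuous on each compact set, with an exponent that may depend on the set. For $k=1,\dots,m$ put
$$\mathcal L^k=\Gamma_k(t,x)\cdot\nabla+\tfrac12\operatorname{tr}\big(a_k(t,x)\nabla^2\big).$$
Our standing assumptions are:

(2.1) $\Gamma_k$ and $a_k$ are locally Hölder on $[0,T]\times D$, and each $a_k(t,x)$ is symmetric and positive definite.

(2.2) On each compact set, $G:[0,T]\times D\times\mathbb R^m\to\mathbb R^m$ is uniformly Hölder in $(t,x)$ and uniformly Lipschitz in $v$.

For continuous $h:D\to\mathbb R^m$ we consider
$$\partial_tv^k+\mathcal L^kv^k+G^k(t,x,v)=0\ \text{ on }[0,T)\times D,\qquad v^k(T,\cdot)=h^k,\qquad k=1,\dots,m.\tag{2.3}$$
A *solution* is always classical, that is, continuous on $[0,T]\times D$ and $C^{1,2}$ on $[0,T)\times D$.

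Choose bounded smooth domains $D_n$ with $\bar D_n\subset D_{n+1}$ and $\bigcup_nD_n=D$. Choose continuous $\psi_n:\bar D_n\to[0,1]$ equal to $0$ on $D_{n-1}$ and to $1$ on $\partial D_n$. A *cylinder* is a set $Q=[t_0,t_1)\times D_n$ with $0\le t_0<t_1\le T$. Its parabolic boundary is $\partial_pQ=\bar Q\setminus Q$, and $Q_n:=[0,T)\times D_n$. A function is *regular on $Q$* if it is continuous on $\bar Q$ and $C^{1,2}$ on $Q$. It is a *solution on $Q$* if it also satisfies the differential equations in (2.3) there.

2.2. *Existence in a trapping box.* The following lemma is proved in the Appendix.

LEMMA 2.1. (i) *If $G$ is bounded and uniformly Lipschitz in $v$ on $\bar Q_n\times\mathbb R^m$, there is a solution on $Q_n$ with any prescribed continuous values on $\partial_pQ_n$.*

(ii) *Let $v_n$ be uniformly bounded solutions on $Q_n$ with $v_n(T,\cdot)=h$ on $D_{n-1}$. Then a subsequence converges pointwise to a solution of* (2.3).

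A *trapping box* for $G$ is a family $B(t)=\{v:b_-(t)\le v\le b_+(t)\}$, with $b_\pm\in C^1([0,T],\mathbb R^m)$ and $b_-\le b_+$, such that for all $t,x,k$ and both signs
$$\pm\big(\dot b^k_\pm(t)+G^k(t,x,v)\big)\le0\qquad\text{whenever }v\in B(t)\text{ and }v^k=b_\pm^k(t).\tag{2.4}$$
The next result combines the classical invariant rectangle argument with an exhaustion of $D$.

PROPOSITION 2.2. *If $B(\cdot)$ is a trapping box and $h$ takes values in $B(T)$, then* (2.3) *has a solution with $v(t,x)\in B(t)$ for all $(t,x)$.*

PROOF. Let $\Pi_t$ be the coordinatewise projection onto $B(t)$. Take any continuous data on $\partial_pQ_n$ whose values at time $t$ lie in $B(t)$. Lemma 2.1(i) gives a solution $v_n$ on $Q_n$ for the interaction $G(t,x,\Pi_tv)$.

Where $v_n^k>b_+^k$, the $k$th coordinate of $\Pi_tv_n$ is $b_+^k$, so (2.4) gives $(\partial_t+\mathcal L^k)(v_n^k-b_+^k)\ge0$. The scalar maximum principle yields $v_n^k\le b_+^k$, and in the same way $v_n^k\ge b_-^k$. Hence $v_n$ is a solution on $Q_n$ for $G$ itself. Now use the data $\Pi_th(x)$ and apply Lemma 2.1(ii). □

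2.3. *Interactions of switching type.* Add an absorbing state $0$, with the conventions $v^0=h^0=G^0=0$, $\mathcal L^0=0$ and $\lambda^{0j}=0$. For the rest of Section 2, let
$$G^k(t,x,v)=g^k(t,x,v)+\sum_{j}\lambda^{kj}(t,x)\,\varphi^{kj}\big(v^j-v^k+f^{kj}(t,x,v^k)\big),\tag{2.5}$$
where sums over $j$ run through $\{0,\dots,m\}\setminus\{k\}$. We assume:

(2.6) Each $\lambda^{kj}$ is nonnegative and locally Hölder.

(2.7) Each $\varphi^{kj}:\mathbb R\to\mathbb R$ has a strictly positive, locally Lipschitz derivative, with $\varphi^{kj}(0)=0$ and $(\varphi^{kj})'(0)=1$.

(2.8) $g$ and the $f^{kj}$ have the regularity in (2.2). For $v$ in any bounded set, they are bounded and Lipschitz in $v$, uniformly in $(t,x)\in[0,T]\times D$.

(2.9) There are $\varrho\in[0,1)$ and weights $\pi^0,\dots,\pi^m>0$ such that each pair $(k,j)$ with $\lambda^{kj}\not\equiv0$ is of one of two kinds:

- *level*: $\pi^j=\pi^k$ and $f^{kj}\equiv0$;
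- *descending*: $\pi^j<(1-\varrho)\pi^k$, and $y\mapsto f^{kj}(t,x,y)-\varrho y$ is nonincreasing.

No growth condition is imposed on $\lambda^{kj}$.

REMARK 2.3. Switching terms with bounded intensity can be put into $g$, so (2.9) restricts only the payments $f^{kj}$ made at unbounded rates. If there are none, take $\pi\equiv1$.

More generally, (2.9) holds if payments occur only at irreversible transitions, such as defaults, and have slope at most $\varrho<1$ in $y$. To see this, let $n(k)$ be the number of states that can be reached from $k$, including $k$, along pairs with $\lambda\not\equiv0$. Then take $\pi^k=(2/(1-\varrho))^{n(k)}$.

Some restriction on payments is needed. Take $m=2$, $D=\mathbb R$, $\mathcal L^k=\frac12\partial_x^2$, $\lambda^{12}=\lambda^{21}=x^2$, $\lambda^{k0}=0$, $\varphi=\mathrm{id}$, $f=1$ and $g=0$. Then $u=v^1+v^2$ must satisfy $\partial_tu+\frac12u_{xx}=-2x^2$, which has no bounded solution.

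For functions $z=(z^0,\dots,z^m)$ put
$$\mathcal Az^k=\partial_tz^k+\mathcal L^kz^k+\sum_j\lambda^{kj}(z^j-z^k).$$
Let $(S,\eta)$ be the switching diffusion with space–time generator $\mathcal A$, started under $P_{t,x,k}$ from $(x,k)$ at time $t$. Put
$$\tau_n=\inf\{s\in[t,T]:S_s\notin D_n\},\qquad \zeta=\lim_n\tau_n,$$
with $\inf\emptyset=\infty$. On each $\bar Q_n$ the coefficients are bounded and continuous and the $a_k$ are uniformly elliptic. The martingale problem therefore has a unique solution up to $\zeta$, and this solution is strong Markov; see Stroock and Varadhan (1979, Chapters 7 and 10) and Ethier and Kurtz (1986, Sections 4.6 and 4.10).

The process is frozen in state $0$, so $\eta_{\tau_n}\ne0$ on $\{\zeta\le T\}$. The *nonexplosion condition* is
$$P_{t,x,k}[\zeta\le T]=0\qquad\text{for all }(t,x,k).\tag{2.10}$$

Write $z_s=z^{\eta_s}(s,S_s)$. Suppose $z$ is regular on $Q=[t_0,t_1)\times D_n$ and $\mathcal Az\le\beta$ on $Q$ for a bounded measurable $\beta$. With $\sigma=\tau_n\wedge t_1$, Dynkin's formula gives
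$$E_{t,x,k}[z_\sigma]\le z^k(t,x)+E_{t,x,k}\int_t^\sigma\beta_s\,ds,\qquad(t,x)\in Q.\tag{2.11}$$
Here one first stops in smaller cylinders and then uses that $\eta$ almost surely does not jump at the predictable time $\sigma$.

2.4. *Estimates which do not depend on the intensities.* For a function $v$ define
$$\mu^k=\sum_{j:\,(k,j)\text{ descending}}\lambda^{kj},\qquad \mathcal E[v]^k=\mu^k+\sum_{j:\,(k,j)\text{ level}}\lambda^{kj}(v^j-v^k)^2 .$$
The first estimate uses the exponential transform familiar from quadratic backward SDEs; compare Kobylanski (2000) and Morlais (2009).

LEMMA 2.4. *For each $R>0$ there is $C_0<\infty$ such that, for every cylinder $Q$ and every solution $v$ on $Q$ with $|v|\le R$,*
$$E_{t,x,k}\int_t^\sigma\mathcal E[v]_s\,ds\le C_0\qquad\text{for all }(t,x)\in Q\text{ and all }k.$$

PROOF. By (2.9), $\mathcal A\pi\le-c\mu$ for some $c>0$. So (2.11) bounds $E\int_t^\sigma\mu_s\,ds$ by $\max_j\pi^j/c$.

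We claim that for large $\gamma$, each $\varphi=\varphi^{kj}$ satisfies
$$e^{\gamma y}-1-\gamma\varphi(y)\ge y^2\qquad\text{for }|y|\le2R.\tag{2.12}$$
On this interval, (2.7) gives $\varphi'\ge c_0>0$ and $|\varphi(y)-y|\le c_1y^2$. If $\gamma y\ge-2/c_0$, Taylor's formula shows that the left side of (2.12) is at least $(\frac12e^{-2/c_0}\gamma^2-c_1\gamma)y^2$. If $\gamma y<-2/c_0$, it is at least $c_0\gamma|y|-1\ge c_0\gamma|y|/2$. Both bounds are at least $y^2$ for large $\gamma$.

Dropping a nonnegative gradient term and using (2.12), we obtain
$$\mathcal A(e^{\gamma v})^k\ge e^{\gamma v^k}\Big(-\gamma G^k(\cdot,v)+\sum_j\lambda^{kj}\big(e^{\gamma(v^j-v^k)}-1\big)\Big)\ge e^{-\gamma R}\mathcal E[v]^k-c_2(1+\mu^k).$$
By (2.8), $c_2$ does not depend on $Q$ or $v$. Now apply (2.11) to $-e^{\gamma v}$. □

The difference of two solutions satisfies a linear system with modified intensities. We compare that system with the original process by a logarithmic transform, as in Fleming (1978). The error is a relative entropy, and Lemma 2.4 bounds it.

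PROPOSITION 2.5. *For each $R>0$ there are constants $L,C>0$ with the following property. Let $u,v$ be solutions on a cylinder $Q$ with $|u|,|v|\le R$, and put $w^k=(v^k-u^k)/\pi^k$. Then there is a linear operator*
$$\mathcal Bz^k=\partial_tz^k+\mathcal L^kz^k+\sum_j\lambda^{kj}\theta^{kj}(z^j-z^k)-\kappa^kz^k,\qquad\theta^{kj}>0,\ \kappa^k\ge0,\tag{2.13}$$
*such that $|\mathcal Bw|\le L|w|$ on $Q$. Moreover:*

(a) *$|w|\le K\max_{\partial_pQ}|w|$ on $\bar Q$, where $K=e^{(L+1)T}$.*

(b) *Let $z=(z^0,\dots,z^m)$ be regular on $Q$, with $\mathcal Bz\le0$ on $Q$ and $z\ge0$ on $\partial_pQ$. Then $z\ge0$, and for all $\delta>0$, $(t,x)\in Q$ and $k$,*
$$\log\big(z^k(t,x)+\delta\big)\ge E_{t,x,k}\big[\log(z_\sigma+\delta)\big]-C.\tag{2.14}$$

PROOF. Fix a pair $(k,j)$ with $\lambda^{kj}\not\equiv0$. Let $\vartheta$ be the mean of $(\varphi^{kj})'$ over the segment between the arguments of $\varphi^{kj}$ in $G^k(\cdot,u)$ and $G^k(\cdot,v)$. Let $\ell$ be the difference quotient of $f^{kj}(t,x,\cdot)$ between $u^k$ and $v^k$, with $\ell=0$ where these agree. The difference of the two values of $\varphi^{kj}$, divided by $\pi^k$, equals
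$$\vartheta\,\frac{\pi^j}{\pi^k}\,(w^j-w^k)-\vartheta\Big(1-\ell-\frac{\pi^j}{\pi^k}\Big)w^k .$$
Put
$$\theta^{kj}=\vartheta\,\frac{\pi^j}{\pi^k},\qquad \kappa^k=\sum_j\lambda^{kj}\vartheta\Big(1-\ell-\frac{\pi^j}{\pi^k}\Big),$$
where $\vartheta$ and $\ell$ depend on $(k,j)$. Then $\mathcal Bw^k=-(g^k(\cdot,v)-g^k(\cdot,u))/\pi^k$ for $k\ge1$, and $\mathcal Bw^0=0$. So (2.8) gives $|\mathcal Bw|\le L|w|$.

By (2.7)–(2.9), there is a constant $c$, independent of $Q$, $u$ and $v$, with $1/c\le\theta^{kj}\le c$ and $0\le\kappa^k\le c\mu^k$. For level pairs we also have
$$|\theta^{kj}-1|\le c\,(|u^j-u^k|+|v^j-v^k|).$$
Since $\theta-1-\log\theta\le(\theta-1)^2/\theta$, it follows that
$$\beta^k:=\kappa^k+\sum_j\lambda^{kj}\big(\theta^{kj}-1-\log\theta^{kj}\big)\le c'\big(\mathcal E[u]^k+\mathcal E[v]^k\big).$$
By Lemma 2.4, $E\int_t^\sigma\beta_s\,ds\le C:=2c'C_0$.

(a) Put $y=e^{-(L+1)(t_1-t)}w$. Suppose $|y|$ attains a positive maximum over $\bar Q$ at a point of $Q$. After changing the sign of $y$ if necessary, $y^k=|y|$ there for some $k$. Then $\mathcal By^k\ge(L+1)y^k-L|y|>0$, although each term in (2.13) is nonpositive at that point. Hence $|y|$ is maximal on $\partial_pQ$, which gives (a).

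(b) For $\epsilon>0$, the function $\tilde z=z+\epsilon(t_1-t)$ satisfies $\mathcal B\tilde z<0$. If its minimum over $(t,x,k)$ were negative, it would be attained in $Q$, and there $\mathcal B\tilde z^k\ge0$. Hence $\tilde z\ge0$, and so $z\ge0$.

Now put $Z=z+\delta$ and $r_j=Z^j/Z^k$. We have $\mathcal BZ\le0$. Dropping a nonpositive gradient term gives
$$\mathcal A(\log Z)^k\le\frac{(\partial_t+\mathcal L^k)Z^k}{Z^k}+\sum_j\lambda^{kj}\log r_j\le\kappa^k+\sum_j\lambda^{kj}\big(\log r_j-\theta^{kj}(r_j-1)\big)\le\beta^k.$$
The last step uses $\log(\theta r)\le\theta r-1$. Thus (2.11) yields (2.14). □

2.5. *The uniqueness criterion.* The following growth condition will produce trapping boxes:

(2.15) There is a continuous $\omega:[0,\infty)\to(0,\infty)$ with $\int_1^\infty dr/\omega(r)=\infty$ such that $\pm g^k(t,x,v)\le\pi^k\omega(r)$ whenever $r>0$, $v^k=\pm\pi^kr$ and $|v^j|\le\pi^jr$ for all $j$.

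THEOREM 2.6. *Assume* (2.1) *and* (2.5)–(2.9), *and let $h$ be bounded and continuous.*

(i) *A bounded solution of* (2.3) *exists if $h$ takes values in $B(T)$ for some trapping box. Under* (2.15), *this is the case for every $h$.*

(ii) *If* (2.10) *holds, there is at most one bounded solution $v$. With $F^k=G^k(\cdot,v)-\sum_j\lambda^{kj}(v^j-v^k)$, it satisfies*
$$v^k(t,x)=E_{t,x,k}\Big[h^{\eta_T}(S_T)+\int_t^TF_s\,ds\Big].\tag{2.16}$$

(iii) *If* (2.10) *fails, every bounded solution is a uniform limit of other bounded solutions with the same terminal value.*

*In particular, in the situation of* (i), *the system has exactly one bounded solution if* (2.10) *holds and infinitely many otherwise.*

PROOF. (i) The first statement is Proposition 2.2. Assume (2.15). Choose $r_0>0$ so that $|h^k|\le\pi^kr_0$ for all $k$, and
$$\big((1-\varrho)\pi^k-\pi^j\big)r_0\ge\sup|f^{kj}(\cdot,\cdot,0)|$$
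for all descending pairs. Define $r(t)\ge r_0$ by $\int_{r_0}^{r(t)}ds/\omega(s)=T-t$, and put $b_\pm^k=\pm\pi^kr$.

Let $v\in B(t)$ with $v^k=\pi^kr(t)$. For a level pair, $v^j-v^k\le0$. For a descending pair,
$$v^j-v^k+f^{kj}(t,x,v^k)\le\big(\pi^j-(1-\varrho)\pi^k\big)r(t)+f^{kj}(t,x,0)\le0 .$$
Hence $G^k\le g^k\le\pi^k\omega(r)=-\dot b_+^k$. The lower faces are treated symmetrically.

(ii) Let $u,v$ be solutions bounded by $R$, and take $w,L,C$ from Proposition 2.5. Choose $\rho>0$ with $L\rho\le e^{-C}/2$. It suffices to show that $w(t_1,\cdot)=0$ implies $w=0$ on $[t_0,t_1]\times D$ whenever $0<t_1-t_0\le\rho$.

Let $M$ be the supremum of $|w|$ on this set. On each cylinder $[t_0,t_1)\times D_n$, the function
$$z=M+LM(t_1-t)-w$$
is nonnegative and satisfies $\mathcal Bz\le0$. On $\{\tau_n>t_1\}$ we have $z_\sigma=M$, and by (2.10) the probability of this event tends to $1$. Letting first $n\to\infty$ and then $\delta\to0$ in (2.14), we get $z\ge e^{-C}M$. Therefore $w^k\le(1-e^{-C}/2)M$. The same argument applies to $-w$, so $M=0$.

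For (2.16), note that $\mathcal Av=-F$, and that $|F^k|\le c(1+\mathcal E[v]^k)$ by (2.7)–(2.9). Lemma 2.4 and monotone convergence show that $\int_t^T|F_s|\,ds$ is integrable. Apply (2.11) to $\pm v$ on $Q_n$ and let $n\to\infty$.

(iii) As in the scalar results cited in Section 1, we perturb the boundary values along the exhaustion. The task is to show that the perturbation survives in the limit. Let $u$ be a bounded solution and $R=\sup|u|+1$. Take $L,C,K$ from Proposition 2.5 and choose $\rho>0$ with $2LK\rho\le e^{-2C}/8$.

*Step 1.* We find a starting point $(t,x,k)$ and a time $s_1\le T$ with
$$0<s_1-t\le\rho,\qquad P_{t,x,k}[\zeta\le s_1]\ge\tfrac12 .\tag{2.17}$$
Divide $[0,T]$ into intervals of length at most $\rho$. Since (2.10) fails, the Markov property gives one of them, say $[s_0,s_1]$, on which $p(t,x,k)=P_{t,x,k}[\zeta\le s_1]$ has a positive supremum $p^*$. The strong Markov property at $\tau_n$ gives
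$$p(t,x,k)\le p^*\,P_{t,x,k}[\tau_n\le s_1]\longrightarrow p^*\,p(t,x,k).$$
Thus $p^*=1$, and (2.17) follows. Fix such a point $(t,x,k)$.

*Step 2.* Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,s_1]$ and to $0$ on $[s_1+\rho,\infty)$. Let $0<\varepsilon<1/(K\max_j\pi^j)$. Truncate $G$ by projecting its last argument onto $[-R,R]^m$. By Lemma 2.1(i), the truncated system has a solution $v_n$ on $Q_n$ with boundary values $u^j+\varepsilon\pi^j\chi\psi_n$, $j=1,\dots,m$. Put $w_n^j=(v_n^j-u^j)/\pi^j$.

Let $t_0$ be the smallest time such that $|v_n|\le R$ on $[t_0,T]\times\bar D_n$. By continuity, $t_0<T$. The truncation is inactive on this set, so Proposition 2.5(a) gives $|w_n|\le K\varepsilon$ and hence $|v_n|<R$ there. This forces $t_0=0$. Thus $v_n$ solves the original system on $Q_n$, and $|w_n|\le K\varepsilon$.

By Lemma 2.1(ii), a subsequence converges to a solution $v$ of (2.3) with $|v^j-u^j|\le K\varepsilon\pi^j$.

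*Step 3.* We show that $v\ne u$. Put $t_1=(s_1+\rho)\wedge T$, and let $n$ be so large that $x\in D_n$. If $t_1<T$, Proposition 2.5(a) on $[t_1,T)\times D_n$ gives $w_n(t_1,\cdot)=0$. If $t_1=T$, then $w_n(t_1,\cdot)\ge0$ by construction. In either case
$$z(s,\cdot)=w_n(s,\cdot)+LK\varepsilon(t_1-s)$$
satisfies the assumptions of Proposition 2.5(b) on $[t,t_1)\times D_n$.

On $\{\zeta\le s_1\}$ we have $\sigma=\tau_n\le s_1$ and $\eta_\sigma\ne0$, so $z_\sigma\ge\varepsilon$. For $0<\delta\le\varepsilon$, (2.14) and (2.17) therefore give
$$z^k(t,x)+\delta\ge e^{-C}\sqrt{\varepsilon\delta}.$$
With $\delta=\varepsilon e^{-2C}/4$ and $t_1-t\le2\rho$, we obtain
$$w_n^k(t,x)\ge\varepsilon e^{-2C}/4-2LK\varepsilon\rho\ge\varepsilon e^{-2C}/8 .$$
This bound does not depend on $n$, so $v^k(t,x)>u^k(t,x)$. Since $\varepsilon$ can be arbitrarily small, (iii) follows. □

REMARK 2.7. Theorem 2.6 contains Theorem 2.4 of Becherer and Schweizer (2005). Write their interaction as $c^kv^k+\hat g^k$, with $c^k$ bounded above. Take $g^k=\hat g^k+(c^k)^+v^k$, $\lambda^{k0}=(c^k)^-$, $\varphi=\mathrm{id}$, $f=0$, $\pi\equiv1$, and all other intensities zero. Their monotonicity condition gives (2.15) with an affine $\omega$. Their assumption that the diffusions stay in $D$ gives (2.10), and their form of the Feynman–Kac formula follows from Itô's formula. For bounded $c$, that assumption is equivalent to (2.10), so it is also necessary for uniqueness.

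The theorem also contains the existence and uniqueness statement of Addona and Lorenzi (2021) for $G^k=\sum_{j=1}^mc_{kj}v^j$. They assume that $s^k=c_{kk}+\sum_{j\ne k}|c_{kj}|$ is bounded above, and that the system with off-diagonal entries $|c_{kj}|$ has a Lyapunov function. The pair $(v,-v)$ solves $2m$ equations of the form (2.5), with intensities $c_{kj}^\pm$, intensity $(s^k)^-$ into state $0$, and $g^k=(s^k)^+v^k$. The Lyapunov function gives (2.10); see Section 4.1. By uniqueness, the solution of the doubled system with terminal value $(h,-h)$ has the form $(v,-v)$.

**3. A model which attains the trapping bounds.** In this section the interaction is a locally Lipschitz function $g:\mathbb R^m\to\mathbb R^m$. For a compact box $B=\{y:b_-\le y\le b_+\}$ put
$$g_+^k(B)=\max\{g^k(y):y\in B,\ y^k=b_+^k\},\qquad g_-^k(B)=\min\{g^k(y):y\in B,\ y^k=b_-^k\}.$$
Parametrizing $B$ by the unit cube shows that these functions are locally Lipschitz in $(b_-,b_+)$. The *Müller system* is
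$$\dot b_\pm^k(t)=-g_\pm^k(B(t)),\qquad b_-(t)\le b_+(t),\qquad B(T)=B.\tag{3.1}$$
It has at most one solution, and a solution on $[0,T]$ is a trapping box.

The Müller bounds allow the extreme value of each coordinate to meet, at every instant, the least favorable values of the others. We construct diffusions which bring about these meetings.

3.1. *Construction of the diffusions.* For $N\ge2$ put $\Delta=T/N$, $t_n=n\Delta$ and $t_n'=t_{n+1}-\Delta/N$. A *word* of length $n\in\{0,\dots,N\}$ is an element $\nu$ of $\{1,\dots,m\}^n$, and $\nu k$ is $\nu$ followed by the letter $k$. Let $W,W'$ be independent Brownian motions. Given functions $V_k$, let $X^{s,x,k}$ solve
$$dX_r=V_k(r,X_r)\,dW_r+dW_r',\qquad X_s=x.\tag{3.2}$$

LEMMA 3.1. *For each $N\ge2$ there are a compact interval $U$, smooth functions $V_1,\dots,V_m$ on $[0,T]\times\mathbb R$ vanishing for $x\notin U$, and nonempty compact intervals $J_\nu\subset J_\nu'\subset U$ with the following properties. The intervals $J_\nu$ with $\nu$ of length $N$ are pairwise disjoint. For each word $\nu$ of length $n<N$ and each $k$:*

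(a) *If $x\in J_\nu$, then with probability at least $1-N^{-2}$, $X^{t_n,x,k}$ stays in $J'_\nu$ during $[t_n,t_n']$.*

(b) *If $(s,x)\in[t_n,t_n']\times J_\nu'$, then with probability at least $1-N^{-2}$, $X^{s,x,k}$ stays in $U$ during $[s,t_{n+1}]$ and lies in $J_{\nu k}$ at time $t_{n+1}$.*

PROOF. We first work without $W'$ and on a smaller spatial scale. Put $\epsilon=N^{-2}$ and choose $q>0$ with
$$mq+4(m+2)q/\epsilon\le1/8 .$$
For $\nu$ of length $n$ let $x_\nu=\sum_{i=1}^n\nu_iq^i\in[0,1/7]$. Distinct words of length $n$ give points at distance at least $q^n/2$. Let $J_\nu$ and $J'_\nu$ be the closed intervals with center $x_\nu$ and radii $q^{n+1}$ and $2q^{n+1}$.

Choose smooth functions $\chi_\nu$ equal to $1$ within distance $q^n/8$ of $x_\nu$ and to $0$ beyond distance $q^n/5$. For words of equal length, their supports are disjoint. Put
$$V_k^0(t,x)=\sum_{n=0}^{N-1}\beta_n(t)\sum_{\nu\text{ of length }n}\chi_\nu(x)\,(x-x_{\nu k}),$$
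where $\beta_n$ is smooth with compact support in $(t_n',t_{n+1})$.

Let $Z$ be the stochastic exponential of $\int\beta_n\,dW$. Doob's inequality gives $P[\sup Z\ge4/\epsilon]\le\epsilon/4$. Since $Z_{t_{n+1}}\to0$ in probability as $\int\beta_n^2\,dt\to\infty$, we can choose $\beta_n$ so that
$$P\big[Z_{t_{n+1}}>q/(2m+4)\big]\le\epsilon/4.$$

Let $Y$ solve $dY=V_k^0(r,Y)\,dW$, starting from $(s,x)\in[t_n,t_n']\times J'_\nu$. It is constant up to time $t_n'$. We have $|x-x_{\nu k}|\le(m+2)q^{n+1}$. So on $\{\sup Z<4/\epsilon\}$ the process
$$x_{\nu k}+(x-x_{\nu k})Z$$
stays within $q^n/8$ of $x_\nu$, and by pathwise uniqueness it coincides with $Y$ up to time $t_{n+1}$. Hence, with probability at least $1-\epsilon/2$, the process $Y$ stays within $q^n/8$ of $x_\nu$ and satisfies $|Y_{t_{n+1}}-x_{\nu k}|\le q^{n+2}/2$.

Now let $Y^\iota$ solve $dY^\iota=V_k^0(r,Y^\iota)\,dW+\iota\,dW'$ from the same starting point. Since $V_k^0$ is globally Lipschitz, the inequalities of Doob and Gronwall give $E\sup|Y^\iota-Y|^2\le c\iota^2$, uniformly in $(s,x,k)$. Fix $\iota>0$ so small that
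$$P\big[\sup|Y^\iota-Y|>q^{N+1}/2\big]\le\epsilon/2.$$
Then $Y^\iota$ has properties (a) and (b) with $U=[-1,1]$. Finally, $X=Y^\iota/\iota$ solves (3.2) with $V_k(t,x)=V_k^0(t,\iota x)/\iota$. Dilating all intervals by $1/\iota$ completes the proof. □

Let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded; it may grow arbitrarily slowly. Decreasing it if necessary, we assume $\Psi(r)\le r$. For each *label*
$$(N,n_0,k_0,\pm),\qquad N\ge2,\quad 0\le n_0\le N,\quad 1\le k_0\le m,$$
take one copy of the objects given by Lemma 3.1 for that $N$. Translate these countably many copies to the right, so that their intervals $U$ are at mutual distance at least $1$ and $V_k^2(t,x)\le\Psi(|x|)$ on each of them. From now on $V_k$ denotes the sum over all copies. Then $a_k:=1+V_k^2$ is smooth and
$$1\le a_k(t,x)\le1+\Psi(|x|).$$
The solutions of (3.2) do not explode. By pathwise uniqueness, (a) and (b) remain true in each copy. We consider
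$$\partial_tv^k+\tfrac12a_k(t,x)\,v^k_{xx}+g^k(v)=0\ \text{ on }[0,T)\times\mathbb R,\qquad v(T,\cdot)=h.\tag{3.3}$$
The coefficients $a_k$ depend only on $m$, $T$ and $\Psi$. The diffusions satisfy all the assumptions of Becherer and Schweizer (2005, Theorem 2.4).

3.2. *Necessity of a trapping box.* The one model (3.3) decides solvability for all others.

THEOREM 3.2. *For every locally Lipschitz $g$ and every compact box $B$, there is a smooth $h_*:\mathbb R\to B$ such that the following are equivalent:*

(i) *The system* (3.3) *with $h=h_*$ has a bounded solution.*

(ii) *The Müller system* (3.1) *has a solution on $[0,T]$.*

(iii) *There is a trapping box for $g$ with $B(T)\supseteq B$.*

(iv) *For every dimension $d$, every domain $D$, all operators satisfying* (2.1) *and every continuous $h:D\to B$, the system* (2.3) *with $G=g$ has a bounded solution.*

*If these hold, the solutions in* (i) *and* (ii) *satisfy*
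$$\inf_xv^k(t,x)=b_-^k(t),\qquad\sup_xv^k(t,x)=b_+^k(t)\qquad\text{for all }t\text{ and }k.\tag{3.4}$$

PROOF. The implication (ii)⇒(iii) is clear, (iii)⇒(iv) is Proposition 2.2, and (iv)⇒(i) is trivial. It remains to construct $h_*$ and to deduce (ii) and (3.4) from (i).

*Step 1: the terminal value.* For each $N$ define boxes $B_N=B,B_{N-1},\dots,B_0$ by letting the $k$th side of $B_n$ be
$$[b^k_{-,n},b^k_{+,n}]=\{y^k+\Delta g^k(y):y\in B_{n+1}\}.$$
This set is a compact interval because $B_{n+1}$ is compact and connected.

In the copy with label $(N,n_0,k_0,\pm)$, mark one word $\nu_0$ of length $n_0$ and all its extensions. To each marked word $\nu$, of length $n$, we assign an index $k(\nu)$ and a target $\xi_\nu$ in the $k(\nu)$th side of $B_n$. Start with $k(\nu_0)=k_0$ and $\xi_{\nu_0}=b^{k_0}_{\pm,n_0}$. If $\nu$ has length $n<N$ and index $k$, choose $y_\nu\in B_{n+1}$ with
$$\xi_\nu=y_\nu^k+\Delta g^k(y_\nu),\tag{3.5}$$
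and put $k(\nu j)=j$ and $\xi_{\nu j}=y_\nu^j$ for $j=1,\dots,m$.

Taken over all copies, the intervals $J_\nu$ belonging to words of full length are disjoint and form a locally finite family. So there is a smooth $h_*:\mathbb R\to B$ with $h_*^{k(\nu)}=\xi_\nu$ on $J_\nu$ for every marked word of full length.

*Step 2: the solution is close to the targets.* Assume (i), with $|v|\le R$. Let $M$ and $L$ be a bound and a Lipschitz constant for $g$ on the cube $\mathcal K=[-R-1,R+1]^m$. For $s\le s'$, Itô's formula gives
$$v^k(s,x)=E\Big[v^k(s',X_{s'}^{s,x,k})+\int_s^{s'}g^k\big(v(r,X^{s,x,k}_r)\big)\,dr\Big].\tag{3.6}$$
Fix $N$. Let $e_n$ be the supremum of $|v^{k(\nu)}(t_n,x)-\xi_\nu|$ over all copies with this $N$, all marked words $\nu$ of length $n$, and all $x\in J_\nu$. Then $e_N=0$. Every endpoint of a side of $B_n$ is a target, so $e_n\le1$ implies $B_n\subseteq\mathcal K$.

Suppose $e_{n+1}\le1$. Let $\nu$ be a marked word of length $n$ with index $k$, and put
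$$e'=e_{n+1}+(2R+1)N^{-2}.$$
For $(s,x)\in[t_n,t_n']\times J_\nu'$ and every $j$, Lemma 3.1(b) gives
$$\big|E[v^j(t_{n+1},X_{t_{n+1}}^{s,x,j})]-y_\nu^j\big|\le e'.\tag{3.7}$$
By (3.6), it follows that $|v-y_\nu|\le e'+M\Delta$ on $[t_n,t_n']\times J'_\nu$. For $x\in J_\nu$, Lemma 3.1(a) and $t_{n+1}-t_n'=\Delta/N$ now yield
$$\Big|E\int_{t_n}^{t_{n+1}}g^k\big(v(r,X_r^{t_n,x,k})\big)\,dr-\Delta g^k(y_\nu)\Big|\le L\Delta(e'+M\Delta)+2M\Delta(N^{-2}+N^{-1}).$$
Together with (3.5)–(3.7), this gives
$$e_n\le(1+L\Delta)e_{n+1}+cN^{-2},$$
where $c$ depends only on $R,M,L,T$. For $N\ge ce^{LT}$, backward induction shows that
$$e_n\le ce^{LT}/N\le1\quad\text{and}\quad B_n\subseteq\mathcal K\qquad\text{for }n=0,\dots,N.\tag{3.8}$$

*Step 3: passage to the limit.* If also $L\Delta\le1$, then $y^k+\Delta g^k(y)$ is nondecreasing in $y^k$ on $\mathcal K$. Its extrema over $B_{n+1}$ are therefore attained on the corresponding faces, and
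$$b^k_{\pm,n}=b^k_{\pm,n+1}+\Delta\,g^k_\pm(B_{n+1}).$$
This is the Euler scheme for (3.1). By (3.8), its piecewise linear interpolations are uniformly bounded and $M$-Lipschitz. A subsequence converges uniformly as $N\to\infty$, and the limit solves (3.1) because the $g_\pm^k$ are continuous. This proves (ii).

Given $t\in[0,T]$, choose $n$ with $t_n\le t<t_n+\Delta$. By the definition of $e_n$ and by (3.6),
$$b^k_{+,n}-e_n\le\sup_xv^k(t_n,x)\le\sup_xv^k(t,x)+M\Delta .$$
In the limit, $b_+^k(t)\le\sup_xv^k(t,x)$. In the same way, $b_-^k(t)\ge\inf_xv^k(t,x)$. Conversely, Proposition 2.2 gives a solution with values in $B(t)$, and it equals $v$ by Theorem 2.6(ii) with $\lambda\equiv0$. This proves (3.4). □

REMARK 3.3. Theorem 3.2 concerns conditions on $g$ that are to work for all diffusions. A particular model can be solvable without a trapping box. Consider
$$g(v)=\big(-v^1(v^2)^2,\ v^1(v^2)^2\big),\qquad B=[0,1]^2.$$
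With constant diffusivities on a bounded domain and Neumann conditions, this system has global bounded solutions; see Pierre (2010). But (3.1) is solved by
$$B(t)=[0,1]\times\big[0,(1-(T-t))^{-1}\big].$$
So (3.3) with $h=h_*$ has a bounded solution if and only if $T<1$, however slowly $\Psi$ grows.

**4. Applications and examples.** We first verify (2.10) in some financial models and then examine the role of (2.7).

4.1. *Valuation with unbounded intensities.* Khasminskii's test gives a convenient sufficient condition for (2.10). Suppose $\Phi^1,\dots,\Phi^m\in C^2(D)$ are nonnegative and tend to infinity as $x$ leaves the compact subsets of $D$. Put $\Phi^0=0$, and suppose $\mathcal A\Phi\le c\Phi$ for some $c\ge0$. Applying (2.11) to $e^{-ct}\Phi$ gives
$$P_{t,x,k}[\zeta\le T]\,\min_{j\ge1}\min_{\partial D_n}\Phi^j\le e^{cT}\Phi^k(x),$$
so (2.10) holds.

If one such function $\Phi$ satisfies $\mathcal L^k\Phi\le c\Phi$ for all $k$, the test applies whatever the intensities are. This leads to the following result.

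COROLLARY 4.1. *Assume* (2.1) *and one of the following:*

- *$D=\mathbb R^d$ and $|\Gamma_k|^2+|a_k|\le c(1+|x|^2)$;*
- *$D=(0,\infty)^d$, and all $\Gamma_k^i/x_i$ and $a_k^{ii}/x_i^2$ are bounded.*

*Let $G$ satisfy* (2.5)–(2.9) *with $|g|\le c(1+|v|)$. Then* (2.3) *has exactly one bounded solution for every bounded continuous $h$.*

PROOF. Take $\Phi=1+\sum_ix_i^2$ in the first case and $\Phi=\sum_i(x_i+1/x_i)$ in the second. Condition (2.15) holds with an affine $\omega$, so Theorem 2.6 applies. □

For $\varphi=\mathrm{id}$ we have $F^k=g^k+\sum_j\lambda^{kj}f^{kj}$, and (2.16) is the recursive valuation formula of Becherer and Schweizer (2005). The choice $\varphi(y)=(e^{\alpha y}-1)/\alpha$ gives the indifference valuation systems of Becherer (2004). Subject to (2.9), both are thus well posed for arbitrary locally Hölder intensities.

EXAMPLE 4.2. In a jump-to-default CEV model as in Carr and Linetsky (2006), take $m=1$, $D=(0,\infty)$ and
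$$\mathcal L^1=cx^{1-p}\partial_x+\tfrac12\sigma_0^2x^{2-p}\partial_x^2,\qquad\lambda^{10}=cx^{-p},\qquad f^{10}(t,x,y)=\varrho y,\qquad g=0,$$
with $c,p,\sigma_0>0$ and $0\le\varrho<1$. The intensity is unbounded. For $2c<\sigma_0^2$, Feller's test shows that the diffusion generated by $\mathcal L^1$ reaches $0$. However, $\Phi^1=x+x^{-2c/\sigma_0^2}$ satisfies $\mathcal A\Phi=0$. So for every $\varphi$ as in (2.7) and every bounded continuous $h$, there is exactly one bounded solution, and no boundary condition at $0$ is needed.

4.2. *The smoothness of the nonlinearity.* The Lipschitz continuity of $\varphi'$ was used to dominate the entropy by $\mathcal E$. It cannot be replaced by Hölder continuity with any smaller exponent.

PROPOSITION 4.3. *For every $\alpha\in(0,1)$ there is a system with $g=f=h=0$ which has more than one bounded solution and satisfies* (2.10) *and all assumptions of Theorem* 2.6, *except that $\varphi'$ is only locally $\alpha$-Hölder.*

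PROOF. Let $\varphi(y)=y+|y|^{1+\alpha}$ near $0$, extended so that it is smooth away from $0$ and $\varphi'>0$. Choose $\beta\in(1,1/\alpha)$ and put $\Lambda(x)=(1+x^2)^\beta$. Take $D=\mathbb R$, $D_n=(-n,n)$, and two states $+$ and $-$, with
$$\mathcal L^\pm=\Lambda\,(\partial_x^2\pm\partial_x),\qquad G^\pm=\Lambda\,\varphi(v^\mp-v^\pm).$$
Choose smooth $\Phi^\pm\ge1$ equal to $|x|+1\pm\frac12\operatorname{sgn}x$ for $|x|\ge1$. Then $\mathcal A\Phi=0$ for $|x|\ge1$, so (2.10) holds by Section 4.1. The zero function is a solution, and we construct a second one.

For $x\ge1$ put $p(x)=-x^{1-\beta}/(\beta-1)$ and
$$u^\pm(t,x)=p(x)\pm\tfrac12p'(x)+\varepsilon(T-t),\qquad0<\varepsilon<1 .$$
For large $x$, direct computation gives
$$\partial_tu^\pm+\mathcal L^\pm u^\pm+G^\pm(x,u)=-\varepsilon+\Lambda\big(\tfrac32p''\pm\tfrac12p'''+x^{-\beta(1+\alpha)}\big).\tag{4.1}$$
Since $\beta(1+\alpha)<\beta+1$, the bracket is at least $x^{-\beta-1}$ for large $x$. So there is $x_0\ge1$ such that, for $x\ge x_0$, (4.1) is positive and $p+\frac12p'<0$. Choose $\varepsilon$ so small that $u^\pm(\cdot,x_0)\le0$.

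The constant box $[0,\varepsilon T]^2$ is trapping. The proof of Proposition 2.2 gives solutions $v_n$ on $Q_n$ with values in this box and boundary values $\varepsilon T\psi_n$. For $n>x_0$, we have $u\le v_n$ on the parabolic boundary of $[0,T)\times(x_0,n)$.

Suppose the maximum of $u^k-v_n^k$ over this set and over both states were positive. At a maximum point, with $j$ the other state, we would have
$$(\partial_t+\mathcal L^k)(u^k-v_n^k)\le0,\qquad u^j-u^k\le v_n^j-v_n^k.$$
Since $\varphi$ is increasing, this contradicts the positivity of (4.1). Hence $u\le v_n$ for $x_0\le x\le n$.

By Lemma 2.1(ii), a subsequence of $(v_n)$ converges to a bounded solution $v$ with terminal value $0$. It is not zero, because $v^\pm(0,x)\ge u^\pm(0,x)\to\varepsilon T$ as $x\to\infty$. □

In this model both individual diffusions explode, by Feller's test, because $1/\Lambda$ is integrable. Theorem 2.6 nevertheless gives existence and uniqueness as soon as $\varphi$ satisfies (2.7).

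## APPENDIX

We use two standard facts about the scalar equation $(\partial_t+\mathcal L^k)u=-H$ under (2.1); see Friedman (1964, Chapter 3) and Lieberman (1996, Chapters IV, V and VII).

(A.1) Let $H$ be bounded and locally Hölder on $Q_n$. For continuous data on $\partial_pQ_n$ there is a unique regular solution, and
$$\sup|u(t,\cdot)|\le\sup_{\partial_pQ_n}|u|+\int_t^T\sup|H(s,\cdot)|\,ds .$$

(A.2) Let $\mathcal K\subset\mathcal K'$ be compact subsets of $[0,T)\times D$, with $\mathcal K$ in the relative interior of $\mathcal K'$, and let $u$ be a $C^{1,2}$ solution near $\mathcal K'$. Then some Hölder norm of $u$ on $\mathcal K$ is at most $c\sup_{\mathcal K'}(|u|+|H|)$. For small $\alpha>0$, the $C^{1+\alpha/2,2+\alpha}(\mathcal K)$-norm of $u$ is at most $c(\sup_{\mathcal K'}|u|+\|H\|_{C^{\alpha/2,\alpha}(\mathcal K')})$. The constants and the first exponent do not depend on $u$ or $H$.

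PROOF OF LEMMA 2.1. (i) Start with $u_0=0$. Define $u_{i+1}^k$ by (A.1), with $H=G^k(\cdot,u_i)$ and the prescribed data. If $L$ is the Lipschitz constant of $G$, then for $i\ge1$
$$\sup|u_{i+1}-u_i|(t,\cdot)\le L\int_t^T\sup|u_i-u_{i-1}|(s,\cdot)\,ds .$$
So $(u_i)$ converges uniformly on $\bar Q_n$. The first estimate in (A.2) gives local Hölder bounds for $u_i$, and hence for $G(\cdot,u_i)$, uniformly in $i$. The second gives uniform local $C^{1+\alpha/2,2+\alpha}$ bounds. The limit is therefore a solution on $Q_n$.

(ii) The functions $G(\cdot,v_n)$ are bounded on compact sets, uniformly for large $n$. The two estimates in (A.2) and a diagonal argument give a subsequence which converges in $C^{1,2}_{\mathrm{loc}}([0,T)\times D)$. Its limit $v$ satisfies the differential equations. Put $v(T,\cdot)=h$.

It remains to prove continuity at $(T,x_0)$. Fix $\epsilon>0$ and a closed Euclidean ball $O\subset D$ with center $x_0$, and write $\phi(x)=\sum_i(x_i-x_{0,i})^2$. Choose $A$ so large that $\epsilon+A\phi$ dominates $|h-h(x_0)|$ on $O$ and $2\sup_n\sup|v_n|$ on $\partial O$. Then choose $A'$ which dominates $A|\mathcal L^k\phi|+|G(\cdot,v_n)|$ on $[0,T]\times O$, for all $k$ and all large $n$. The scalar maximum principle gives
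$$|v_n(t,x)-h(x_0)|\le\epsilon+A\phi(x)+A'(T-t)\qquad\text{on }[0,T]\times O .$$
The same bound holds for $v$. Since $\epsilon$ is arbitrary, $v$ is continuous at $(T,x_0)$. □
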